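# Stability of pullback foliations by restriction to a general fibre

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short direct proofs of Perrella's stability theorems for pullback foliations, under morphisms and under rational maps. Both proofs restrict the deformation to a general fibre, which carries no holomorphic 1-form. We also show by an example that the flatness implicit in the conclusion of the theorem for morphisms can fail in codimension two, and we prove that it holds in codimension one.

## Introduction

Let $\pi:X\dashrightarrow Y$ be a dominant map of complex varieties and $\mathscr G$ a foliation on $Y$. The stability problem asks whether the foliations close to $\pi^*\mathscr G$ are again pullbacks.

For foliations by the fibres of a morphism, positive answers were given by Girbau, Haefliger and Sundararaman [GHS83] and by Gómez-Mont and Lins Neto [GMLN91], when the fibres have first Betti number zero. The main theorem of Perrella's paper [Per24, Thm 0.1] treats an arbitrary $\mathscr G$. In Section 2.1 we prove it in the following form. The terminology is recalled in Section 1.

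**Theorem 0.1.** *Let $\pi:X\to Y$ be a proper surjective morphism of normal varieties with connected fibres. Assume that its general fibre $F$ is smooth and that $H^0(F,\Omega^1_F)=0$. Let $\Pi:\mathcal X\to\mathcal Y$ be a deformation of $\pi$ over a smooth connected base $S$, with $\Pi$ proper (this is automatic if $\mathcal X$ is projective over $S$). Let*
$$0\to T_{\mathcal F/S}\to T_{\mathcal X/S}\to N_{\mathcal F/S}\to0$$
*be a deformation of $\mathscr F=\pi^*\mathscr G$. Then:*

*(a) There is a unique family of integrable distributions $\mathcal G/S$ on $\mathcal Y/S$ with $\mathcal F/S=\Pi^*(\mathcal G/S)$. The foliation that it induces on $Y$ is $\mathscr G$.*

*(b) There is a closed set $Z\subset Y$ of codimension at least two such that, at the points of $Y\setminus Z$, the sheaf $N_{\mathcal G/S}$ is flat over $S$ and restricts to $N_{\mathscr G}$. The set $Z$ misses the image of the smooth locus of $\pi$.*

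Unlike [Per24], we need no étale base change. There is one other difference. The statement in [Per24] calls the family on $\mathcal Y$ a *deformation* of $\mathscr G$. If this means a family inducing $\mathscr G$ on the central fibre, the statement is contained in (a). If it is read literally, with [Per24, Def. 1.9], it also asserts that $Z$ is empty. That assertion is not addressed by the proof given there, and **it is false in general**, even after étale base change (Example 2.2). Part (b) replaces it, and its bound on the codimension is sharp.

For rational maps, stability was proved for pencils in [GMLN91], for pullbacks from the plane in [CLNE01], and for linear pullbacks of split foliations in [CP08]. General pullbacks to $\mathbb P^m$ of split foliations on weighted projective spaces are treated in [GAMQV22]. Perrella deduces from his main theorem a version for other source varieties [Per24, Thm 0.2]. In Section 3.2 we prove it directly.

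**Theorem 0.2.** *Let $X\subseteq\mathbb P^N$ be smooth and arithmetically Cohen–Macaulay, with $\dim X\geq n+2$. Let $\pi=[f_0:\dots:f_n]:X\dashrightarrow\mathbb P^n$ be given by sections of $\mathcal O_X(1)$ that meet transversely along their common zero locus $B$. Let $\mathscr G$ be a split foliation of codimension one on $\mathbb P^n$ whose non-Kupka locus has codimension at least three.*

*Let $\mathcal F/S$ be a deformation of $\pi^*\mathscr G$ as a Pfaff system on $X\times S$, with $S$ smooth. Then over an analytic neighbourhood $U$ of the marked point there are a rational map $\Pi:X\times U\dashrightarrow\mathbb P^n$ extending $\pi$ and a deformation $\mathcal G/U$ of $\mathscr G$ with $\mathcal F/U=\Pi^*(\mathcal G/U)$.*

Here "deformation" has its literal meaning. We do not need $S$ to be a curve. Of the three conditions defining a generic pair in [Per24, Def. 6.5], we use only the first.

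We now compare the methods. Perrella proves his main theorem by showing that a map from a scheme of flags of sheaves to a Quot scheme is smooth, using obstruction theory and a spectral sequence for filtered Ext groups. He then invokes a descent lemma from [CLNL+06]. We keep the observation behind [Per24, Lem. 3.2]: the sheaf $N_{\mathscr F}$ is trivial on $F$, so every map $T_F\to N_{\mathscr F}|_F$ is zero. By semicontinuity the same holds on the neighbouring fibres of $\Pi$, which are therefore tangent to $\mathcal F/S$. The slopes of the distribution are then regular functions on compact fibres, so they come from $\mathcal Y$, as in the rigidity lemma [Mum70, §4]. This is the whole proof of (a).

For Theorem 0.2 we lift the map and the foliation one order at a time. The inductive step, Proposition 3.3, is modelled on the first-order theorem of [GAMQV22]. The decomposition in its statement, and the use of powers of the ideal of $B$, come from that paper. We replace its recursion by one Taylor expansion along $B$, followed by restriction to a general fibre. The theory of conical singularities and the analysis of singular schemes used in [Per24] are not needed.

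## 1. Preliminaries

We work over $\mathbb C$, with the conventions of [Per24]. Throughout, $(S,0)$ is a smooth connected pointed variety. The families $\mathcal X/S$ and $\mathcal Y/S$ are locally trivial families of normal varieties, with fibres $X$ and $Y$ over $0$. In particular they are flat, their total spaces are normal varieties, and $T_{\mathcal X/S}|_X=T_X$. A deformation of $\pi$ is an $S$-morphism $\Pi:\mathcal X\to\mathcal Y$ restricting to $\pi$.

**Definition 1.1.** A *family of integrable distributions* $\mathcal F/S$ is a coherent subsheaf $T_{\mathcal F/S}\subseteq T_{\mathcal X/S}$ that is closed under the Lie bracket and saturated. The latter means that the quotient $N_{\mathcal F/S}$ is torsion-free. When $S$ is a point, this is a *foliation*. The family is a *deformation* of a foliation $\mathscr F$ on $X$ if $N_{\mathcal F/S}$ is flat over $S$ and restricts on $X$ to the quotient $N_{\mathscr F}$ of $T_X$.

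Families and deformations of *Pfaff systems* are defined in the same way, using integrable saturated subsheaves $I_{\mathcal F/S}$ of the sheaf of reflexive relative 1-forms.

A saturated subsheaf is determined by its restriction to any dense open set. Conversely, a family of integrable distributions on a dense open set extends by saturation. We may therefore make two definitions generically. The *pullback* $\Pi^*(\mathcal G/S)$ is the family whose tangent sheaf is generically $(d\Pi)^{-1}(\Pi^*T_{\mathcal G/S})$. The family $\mathcal G/S$ *induces* $\mathscr G$ on $Y$ if, near a general point of $Y$, the sheaf $T_{\mathcal G/S}$ is a subbundle restricting to $T_{\mathscr G}$.

Besides textbook commutative algebra and Hodge symmetry, we use three standard results.

* **Fibrewise flatness** [Gro66, 11.3.10]. If an $S$-flat coherent sheaf on $\mathcal X$ restricts to a sheaf on $X$ that is free at $x$, then it is free at $x$. If $\pi$ is smooth at $x$, then so is $\Pi$.
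* **Semicontinuity and base change** [Mum70, §5]. Let $V\to W$ be proper and flat, and let $E$ be a vector bundle on $V$. The function $w\mapsto h^0(V_w,E)$ is upper semicontinuous. If it is constant and $W$ is reduced, the direct image of $E$ is a vector bundle with fibres $H^0(V_w,E)$. If $H^1(V_w,E)=0$, every section on $V_w$ extends over a neighbourhood of $w$.
* **Artin approximation** [Art68, Thm 1.2]. If a convergent system $\Phi(s,y)=0$ has a formal solution $y(s)$ with $y(0)=0$, then it has a convergent solution with $y(0)=0$. This is used only for Theorem 0.2.

## 2. Pullbacks under morphisms

In this section we prove Theorem 0.1, and then show that the set $Z$ can be nonempty. We keep the hypotheses of the theorem and write $N=N_{\mathcal F/S}$, $q=\operatorname{rank}N$ and $n=\dim Y$.

**Proposition 2.1.** *A general point $y\in Y$ has an open neighbourhood $W\subseteq\mathcal Y$, smooth over $S$, such that $\Pi$ is smooth and surjective from $V=\Pi^{-1}(W)$ to $W$ and*
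$$T_{\mathcal F/S}|_V=(d\Pi)^{-1}(\Pi^*D)$$
*for a subbundle $D\subseteq T_{W/S}$.*

*Proof.* Take $y$ such that $Y$ is smooth at $y$, the sheaf $N_{\mathscr G}$ is free at $y$, the map $\pi$ is smooth along $F=\pi^{-1}(y)$, and $H^0(F,\Omega^1_F)=0$. Near $F$ we have $N|_X=N_{\mathscr F}=\pi^*N_{\mathscr G}$. In particular $N|_F\simeq\mathcal O_F^{\,q}$.

By fibrewise flatness, $N$ is locally free and $\Pi$ is smooth along $F$. Since $\Pi$ is proper, every neighbourhood of $F$ contains the preimage of a neighbourhood of $y$. So both properties hold on $V=\Pi^{-1}(W)$ for some open $W\ni y$, which we may take smooth over $S$. The map $V\to W$ is open and closed, hence surjective.

By semicontinuity we may shrink $W$ so that all its fibres $F_w$ satisfy
$$h^0(F_w,\mathcal O_{F_w})=1,\qquad h^0\big(F_w,\Omega^1_{F_w}\otimes N|_{F_w}\big)=0,$$
since these equalities hold for $w=y$. The first gives $\mathcal O(V)=\mathcal O(W)$. The second shows that the map of vector bundles $T_{V/W}\to N$ vanishes on every fibre, and is therefore zero. Thus $T_{V/S}\to N$ factors through a surjection
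$$\rho:\Pi^*T_{W/S}\to N.$$

After shrinking $W$, choose a frame $e_1,\dots,e_n$ of $T_{W/S}$ whose first $q$ members give a basis of $N_{\mathscr G}$ at $y$. Then $\rho(e_1),\dots,\rho(e_q)$ is a frame of $N$ along $F$, hence on $V$ after shrinking $W$ again. For $j>q$ write
$$\rho(e_j)=\sum_{i\le q}c_{ij}\,\rho(e_i),\qquad c_{ij}\in\mathcal O(V)=\mathcal O(W).$$
The fields $e_j-\sum_i c_{ij}e_i$ span a subbundle $D\subseteq T_{W/S}$ with $\Pi^*D=\ker\rho$. ∎

### 2.1. Proof of Theorem 0.1

**Part (a).** Any two local sections of $D$ lift locally to sections of $T_{\mathcal F/S}$, and the bracket of the lifts is a lift of their bracket. So $D$ is involutive. Its saturated extension to $\mathcal Y$ is a family $\mathcal G/S$ with pullback $\mathcal F/S$. This family is unique, because $\Pi^*D=d\Pi(T_{\mathcal F/S})$ determines $D$. Restricting the same equality to $V\cap X$ gives $\pi^*(D|_Y)=\pi^*T_{\mathscr G}$. Hence $D$ restricts to $T_{\mathscr G}$ on $W\cap Y$. ∎

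**Part (b).** Put $N'=N_{\mathcal G/S}$. Let $Z\subset Y$ be the closed set of points where $N'$ is not $S$-flat or $N'|_Y$ has torsion. Off $Z$, the sheaves $N'|_Y$ and $N_{\mathscr G}$ are torsion-free quotients of $T_Y$ that agree generically, so they are equal.

Suppose that $\pi$ is smooth at $x$. Then $\Pi$ is smooth at $x$, so near $x$ the sheaf $\Pi^*N'$ is a torsion-free quotient of $T_{\mathcal X/S}$. It therefore equals $N$. Flatness of $N$ over $S$ and torsion-freeness of $N|_X$ descend along the faithfully flat maps of local rings. Thus $\pi(x)\notin Z$.

It remains to show that $N'$ is free at the generic point of each prime divisor $\Delta\subset Y$. Choose a prime divisor $E\subset X$ dominating $\Delta$, and let $e$ be its multiplicity in the preimage of $\Delta$. The local rings $\mathcal O_{\mathcal Y,\Delta}$ and $\mathcal O_{\mathcal X,E}$ are regular of dimension $\dim S+1$. The map between them has Artinian closed fibre, so it is flat [Mat86, Thm 23.1].

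Choose $y_1,\dots,y_n\in\mathcal O_{\mathcal Y,\Delta}$ such that $y_1|_Y$ is a local equation of $\Delta$ and $y_2,\dots,y_n$ restrict to a transcendence basis of $\mathbb C(\Delta)$. Their relative differentials form a basis of $\Omega^1_{\mathcal Y/S}$ at $\Delta$. Put $\nu=dy_1\wedge\dots\wedge dy_n$. On $X$ we can write $\pi^*y_1=ut^e$, where $u$ is a unit and $t$ is a local equation of $E$. Then
$$\pi^*(\nu|_Y)=t^{e-1}(eu\,dt+t\,du)\wedge\pi^*(dy_2\wedge\dots\wedge dy_n)$$
vanishes along $E$ to order exactly $e-1$.

Define $\mathcal G/S$ at $\Delta$ by a relative $q$-form $\omega=\sum a_I\,dy_I$ whose coefficients have no common factor. By flatness they have none in $\mathcal O_{\mathcal X,E}$ either. The torsion-free sheaf $N_{\mathscr F}$ is free at $E$, hence so is $N$. So $\mathcal F/S$ is defined there by a $q$-form $\theta$ having a unit among its coefficients, and $\Pi^*\omega=h\theta$ with $h\in\mathcal O_{\mathcal X,E}$.

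Since $a_I\nu=\pm\,\omega\wedge dy_{I^c}$, the function $h$ divides $a_I\Pi^*\nu$ for every $I$. Hence it divides $\Pi^*\nu$. Restricting to $X$, we obtain
$$\operatorname{ord}_E\pi^*(\omega|_Y)=\operatorname{ord}_E(h|_X)\le e-1.$$
So $y_1$ does not divide $\omega|_Y$, which means that some $a_I$ is a unit. The $a_I$ are the Plücker coordinates of the distribution. Therefore $T_{\mathcal G/S}$ is a subbundle at $\Delta$, and $N'$ is free there. ∎

### 2.2. Failure of flatness in codimension two

**Example 2.2.** Let $C$ be a smooth plane quartic, so that $K_C=\mathcal O_C(1)$. Let $Y\subset\mathbb P^3$ be the cone over $C$, with vertex $v$. It is a normal surface. Let $X\subset Y\times C$ be the blow-up of $v$, with projections $\pi:X\to Y$ and $p:X\to C$.

For $m\gg0$ and $A=\mathcal O_X(m,m)$, the bundle $T_X\otimes A$ is globally generated and has $H^1=0$. A general section has finitely many zeros and defines a foliation $\mathscr F$. Since $\pi$ is birational, $\mathscr F=\pi^*\mathscr G$ for a foliation $\mathscr G$ on $Y$.

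Let $P$ be a Poincaré bundle on $C\times\operatorname{Pic}^0(C)$. By base change, over a neighbourhood $S$ of $0\in\operatorname{Pic}^0(C)$ our section extends to a map
$$A^{-1}\otimes p^*P\to T_{X\times S/S}$$
with finitely many zeros on each fibre. Its cokernel is flat over $S$, is torsion-free, and restricts to $N_{\mathscr F}$. We get a deformation $\mathcal F/S$ of $\mathscr F$. With $\Pi=\pi\times\mathrm{id}_S$, all the hypotheses of [Per24, Thm 0.1] hold.

Let $(U,u)\to(S,0)$ be an étale neighbourhood, which we may take affine and connected. Let $\mathcal G/U$ be any family with pullback $\mathcal F/U$. *We claim that $N_{\mathcal G/U}$ is not flat over $U$.*

Let $Y'\subset Y$ be the affine cone. The bundle $A$ is trivial on $Y'\setminus v$, so the reflexive sheaf $T_{\mathcal G/U}$ is isomorphic to $p^*P$ on $(Y'\setminus v)\times U$. Hence, as $\mathcal O(U)$-modules,
$$M:=H^0(Y'\times U,T_{\mathcal G/U})=\bigoplus_{j\in\mathbb Z}M_j,\qquad M_j=H^0(C\times U,P\otimes K_C^{\,j}).$$
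The module $M_1$ is finitely generated, and it has positive rank by Riemann–Roch. By Nakayama's lemma there is some $\sigma\in M_1\setminus\mathfrak m_uM_1$.

The restriction $\sigma_u\in H^0(C,K_C)$ extends to first order in every direction $\xi\in T_uU=H^1(C,\mathcal O_C)$. The obstruction to such an extension is the cup product $\xi\cup\sigma_u\in H^1(C,K_C)$ [Ser06, §3.3]. All these products thus vanish, and Serre duality gives $\sigma_u=0$.

So $\sigma$ gives a nonzero element of $M/\mathfrak m_uM$ whose image in $T_Y$ vanishes off $v$, hence everywhere. The map $T_{\mathcal G/U}|_Y\to T_Y$ is not injective, which proves the claim.

Using Pfaff systems does not help. The canonical bundle of $Y$ is trivial, and contraction with a generator identifies the sequence of vector fields of $\mathcal G/U$ with its sequence of 1-forms.

## 3. Pullbacks under rational maps

In this section we keep the hypotheses of Theorem 0.2. For a subvariety $X'\subseteq\mathbb P^N$, let $\widehat{X'}\subset\mathbb C^{N+1}\setminus0$ be its punctured cone. We write $R$ for the radial vector field on any of these cones. Transversality says that $f=(f_0,\dots,f_n):\widehat X\to\mathbb C^{n+1}$ is a submersion along the nonempty set $\widehat B=f^{-1}(0)$. In particular $f^*$ is injective on forms.

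The foliation $\mathscr G$ is defined by a form $\omega=\sum a_i\,dx_i$ with $i_R\omega=0$, where the $a_i$ are homogeneous of degree $k-1\ge1$ and have no common factor. It is *split* if $T_{\mathscr G}$ is a sum of line bundles. Its *non-Kupka locus* is the set where a local defining form and its differential both vanish.

Since $i_Rd\omega=k\omega$, a zero of $d\omega$ other than the origin lies over a non-Kupka point. For $n=1$, the form $d\omega$ is a nonzero constant. In all cases, then, the zero set of $d\omega$ in $\mathbb C^{n+1}$ is empty or has codimension at least three.

We identify $H^0(X,\Omega^1_X(k))$ with the space of 1-forms $\eta$ on $\widehat X$ satisfying $L_R\eta=k\eta$ and $i_R\eta=0$.

**Lemma 3.1.**

*(a) The variety $B$ is connected, and every section of $\mathcal O_B(1)$ extends to $X$.*

*(b) For general $c\in\mathbb C^{n+1}$ we have $f^{-1}(\mathbb Cc)=\widehat F$, where $F$ is smooth and $H^0(F,\Omega^1_F(\log B))=0$.*

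*(c) The form $f^*\omega$ does not vanish along any divisor.*

*Proof.* We have $H^i(X,\mathcal O(j))=0$ for $0<i<\dim X$ and all $j$. The sequences $0\to\mathcal O(j-1)\to\mathcal O(j)\to\mathcal O_H(j)\to0$ pass this property to a hyperplane section $H$. They also show that restriction of sections to $H$ is surjective when $\dim H\geq1$. As $B$ is a linear section of the expected dimension, which is at least one, this proves (a).

The linear section $F$ is smooth along $B$ by transversality, and elsewhere by Bertini's theorem. It has dimension at least two, so $H^1(F,\mathcal O_F)=0$. Hodge symmetry gives $H^0(F,\Omega^1_F)=0$. A logarithmic form has constant residue along $B$. Since $B$ is a hyperplane section of $F$, the residue theorem on a general curve section of $F$ shows that this constant is zero. This proves (b).

Every divisor of $X$ has dimension at least $n+1$, so it meets $B$. Near $\widehat B$ the map $f$ is a submersion, so the zeros of $f^*\omega$ have codimension at least two there. This proves (c). ∎

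The next lemma is the vanishing of unfoldings due to Massri, Molinuevo and Quallbrunn [MMQ18]. We include a proof.

**Lemma 3.2.** *If $h\,d\omega=\omega\wedge\sigma$ for a polynomial $h$ and a polynomial 1-form $\sigma$, then $h$ lies in the ideal $J=(a_0,\dots,a_n)\subset\mathbb C[x]$.*

*Proof.* By the Euler sequence, the kernel of $(a_i):\mathcal O(1)^{n+1}\to\mathcal O(k)$ is an extension of $T_{\mathscr G}$ by $\mathcal O$. The extension splits, because line bundles on $\mathbb P^n$ have no $H^1$ for $n\ge2$, and $T_{\mathscr G}=0$ for $n=1$. Taking sections of all twists, we see that the module of relations among the $a_i$ is free.

Thus $\mathbb C[x]/J$ has projective dimension at most two. By the Auslander–Buchsbaum formula, its associated primes have height at most two. The class of $h$ is annihilated by the coefficients of $d\omega$, and no such prime contains all of them. So this class is zero. ∎

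### 3.1. The linearised equation

For $g\in H^0(X,\mathcal O(1))^{n+1}$ put
$$\delta(g)=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}(f+\varepsilon g)^*\omega=\sum_i a_i(f)\,dg_i+\sum_{i,l}g_l\,\frac{\partial a_i}{\partial x_l}(f)\,df_i.$$
This is an element of $H^0(X,\Omega^1_X(k))$.

**Proposition 3.3.** *Suppose that $\eta\in H^0(X,\Omega^1_X(k))$ satisfies*
$$f^*\omega\wedge d\eta+\eta\wedge f^*d\omega=f^*\tau\tag{1}$$
*for some 3-form $\tau$ on $\mathbb C^{n+1}$. Then $\eta=\delta(g)+f^*\beta$ for some $g\in H^0(X,\mathcal O(1))^{n+1}$ and $\beta\in H^0(\mathbb P^n,\Omega^1_{\mathbb P^n}(k))$.*

*Proof.* On a polydisc centred at any point of $\widehat B$, take coordinates $(x,z)$ with $x=f$. Write
$$\eta=\eta'+\bar\eta,\qquad \eta'=\sum_i b_i\,dx_i,\qquad\bar\eta=\sum_r h_r\,dz_r.$$
The form $\bar\eta$ represents the restriction of $\eta$ to the fibres of $f$. The right side of (1) involves no $dz_r$. The terms of (1) containing two and one of the $dz_r$ therefore give, respectively,
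$$d_z\bar\eta=0,\qquad h_r\,d\omega=\omega\wedge\big(\partial_{z_r}\eta'-d_xh_r\big).\tag{2}$$

*Step 1: after subtracting some $\delta(g)$, the $h_r$ vanish to order at least $k$ along $\widehat B$.*

Fix $z$ and apply Lemma 3.2 to each homogeneous component in $x$ of the second equation in (2). We find that $h_r$ has no terms of degree less than $k-1$, and that its term of degree $k-1$ is a linear combination of the $a_i$. Let $(a_i)_{i\in I}$ be a basis of their linear span. Then
$$\bar\eta=\sum_{i\in I}a_i(x)\,\alpha_i+O(|x|^k)$$
for unique holomorphic 1-forms $\alpha_i$ in the variables $z$.

This leading term is intrinsic. If $\mathcal I$ is the ideal of $\widehat B$, it is the class of $\bar\eta$ in
$$\mathcal I^{k-1}/\mathcal I^k\otimes\Omega^1_{\widehat X/\mathbb C^{n+1}}=\mathbb C[x]_{k-1}\otimes\Omega^1_{\widehat B}.$$
So the $\alpha_i$ are global forms on $\widehat B$. They are closed by (2), and $L_R\alpha_i=\alpha_i$ by homogeneity. Cartan's formula gives $\alpha_i=d(i_R\alpha_i)$.

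The function $i_R\alpha_i$ is homogeneous of degree one, so by Lemma 3.1(a) it extends to some $g_i\in H^0(X,\mathcal O(1))$. Put $g_i=0$ for $i\notin I$. The restriction of $\delta(g)$ to the fibres of $f$ is $\sum a_i(x)\,d_zg_i$, which has the same term of degree $k-1$ as $\bar\eta$. Moreover $\delta(g)$ satisfies (1) with $\tau=0$, since every $(f+\varepsilon g)^*\omega$ is integrable. We replace $\eta$ by $\eta-\delta(g)$.

*Step 2: the $h_r$ are now zero.*

Take $c$ and $F$ as in Lemma 3.1(b). On $\widehat F$ we have $f=tc$, where $t\in H^0(F,\mathcal O(1))$ is an equation of $B$. In the coordinates $(t,z)$,
$$\eta|_{\widehat F}=b\,dt+\sum_r h_r(tc,z)\,dz_r.$$
Each $h_r(tc,z)$ is divisible by $t^k$. So is $tb$, because $i_R\eta=0$ reads $tb=-\sum h_r\,R(z_r)$. Hence $t^{-k}\eta|_{\widehat F}$ has at most a logarithmic pole along $\widehat B$.

This form is invariant under scaling and annihilates $R$, so it is a section of $\Omega^1_F(\log B)$. By Lemma 3.1(b) it is zero. Since $c$ is general, all the $h_r$ vanish.

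*Step 3: $\eta$ is a pullback.*

Now $\eta=\eta'$, and (2) says that the coefficients of $\omega\wedge\eta$ do not depend on $z$. Since $L_R(\omega\wedge\eta)=2k\,\omega\wedge\eta$, they are homogeneous polynomials of degree $2k-2$ in $x$.

Let $\beta_i$ be the part of degree $k-1$ of $b_i(x,0)$, and put $\beta=\sum\beta_i\,dx_i$. Comparing degrees at $z=0$ gives $\omega\wedge\eta=\omega\wedge\beta$ on the polydisc. Hence $f^*\omega\wedge(\eta-f^*\beta)=0$ on all of $\widehat X$.

By Lemma 3.1(c), $\eta-f^*\beta=\lambda f^*\omega$ for a regular function $\lambda$ on $\widehat X$. This function has degree zero, so it is constant. Replacing $\beta$ by $\beta+\lambda\omega$, we get $\eta=f^*\beta$. Finally $f^*(i_R\beta)=i_R\eta=0$, so $\beta\in H^0(\mathbb P^n,\Omega^1_{\mathbb P^n}(k))$. ∎

### 3.2. Proof of Theorem 0.2

The sheaf $I_{\mathcal F/S}$ is reflexive of rank one on the smooth variety $X\times S$, so it is invertible. By Lemma 3.1(c), it restricts to $\mathcal O_X(-k)$ on $X$. Since $H^1(X,\mathcal O_X)=0$, this isomorphism extends over a neighbourhood of $0\in S$. There the deformation is given by a holomorphic family
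$$\theta_s\in H^0(X,\Omega^1_X(k)),\qquad\theta_s\wedge d\theta_s=0,\qquad\theta_0=f^*\omega.$$
Let $s$ denote local coordinates at $0$, and let $\mathfrak m=(s)$. We first solve the equation
$$\theta_s=f_s^*\omega_s\tag{3}$$
in formal power series. The unknowns $f_s$ and $\omega_s$ have coefficients in $H^0(X,\mathcal O(1))^{n+1}$ and $H^0(\mathbb P^n,\Omega^1_{\mathbb P^n}(k))$, and constant terms $f$ and $\omega$.

Suppose that (3) holds modulo $\mathfrak m^j$ for some $j\geq1$, and write
$$\theta_s\equiv f_s^*\omega_s+\sum_{|\mu|=j}s^\mu\eta_\mu\pmod{\mathfrak m^{j+1}}.$$
The integrability of $\theta_s$ gives
$$f_s^*(\omega_s\wedge d\omega_s)+\sum_{|\mu|=j}s^\mu\big(f^*\omega\wedge d\eta_\mu+\eta_\mu\wedge f^*d\omega\big)\equiv0\pmod{\mathfrak m^{j+1}}.$$
Since $f^*$ is injective, the part of lowest order in $s$ of the first summand is $f^*$ of the part of lowest order of $\omega_s\wedge d\omega_s$. This order is therefore at least $j$, and each $\eta_\mu$ satisfies an equation of the form (1).

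Proposition 3.3 gives $\eta_\mu=\delta(g_\mu)+f^*\beta_\mu$. Adding $\sum s^\mu g_\mu$ to $f_s$ and $\sum s^\mu\beta_\mu$ to $\omega_s$ solves (3) modulo $\mathfrak m^{j+1}$. By induction, (3) has a formal solution.

Now (3) is a finite system of convergent equations in finitely many unknowns. By Artin approximation it has a convergent solution with the same constant terms.

For $s$ in a small neighbourhood $U$ of $0$, the map $f_s$ is still dominant, so (3) forces $\omega_s\wedge d\omega_s=0$. The zeros of $\omega_s$ also still have codimension at least two. Hence the map $\mathcal O(-k)\to\Omega^1_{\mathbb P^n\times U/U}$ defined by $\omega_s$ is injective on each fibre, and its cokernel is flat over $U$ and torsion-free. It is a deformation $\mathcal G/U$ of $\mathscr G$. With $\Pi(\,\cdot\,,s)=[f_s]$, equation (3) says that $\mathcal F/U=\Pi^*(\mathcal G/U)$. ∎
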